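\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{Uncountably many non-forking spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\def\abar{\bar{a}}
\def\bbar{\bar{b}}
\def\cbar{\bar{c}}
\def\dbar{\bar{d}}
\def\ebar{\bar{e}}
\def\xbar{\bar{x}}
\def\ybar{\bar{y}}
\def\zbar{\bar{z}}
\def\cL{\mathcal{L}}
\def\M{\mathbb{M}}
\def\seq{\subseteq}
\def\vphi{\varphi}
\def\tp{\operatorname{tp}}
\def\id{\operatorname{id}}
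\def\ded{\operatorname{ded}}
\def\cf{\operatorname{cf}}
\newcommand{\pR}{\mathrel{R}}

\begin{document}

\begin{abstract}
The non-forking spectrum $f_T(\kappa,\lambda)$ of a theory $T$ counts the types over a model of size $\lambda$ which do not fork over a submodel of size $\kappa$. Chernikov, Kaplan and Shelah left open whether a countable theory can have a spectrum strictly between $\lambda^{\aleph_0}$ and $\ded\lambda$. We show that $\lambda^{\beth_\alpha(\kappa)}$ is such a spectrum for every countable ordinal $\alpha$. Thus there are uncountably many non-forking spectra, in contrast to Keisler's six stability functions. We also show that every spectrum which is not at least $\ded\lambda$ is bounded by one of these.
\end{abstract}

\maketitle

\section{Introduction}

Counting types is the oldest way of classifying first order theories. Let $g_T(\kappa)$ be the supremum of the number of types over a model of $T$ of size $\kappa$. Keisler \cite{KeSix}, building on work of Shelah, showed that there are only six possibilities for $g_T$ when $T$ is countable. Chernikov, Kaplan and Shelah \cite{CKS} introduced a finer invariant, the \emph{non-forking spectrum}
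\[
f_T(\kappa,\lambda)=\sup\{|S^{\mathrm{nf}}(N,M)|:M\preceq N\models T,\ |M|\leq\kappa,\ |N|\leq\lambda\},
\]
where $S^{\mathrm{nf}}(N,M)$ is the set of types over $N$ which do not fork over $M$. They posed the problem of classifying these functions, for $T$ countable and $\lambda$ large relative to $\kappa$.

The main theorem of \cite{CKS} is a finite list of spectra, with a few gaps in which it is not known whether further spectra exist. The examples which depend on $\lambda$ are
\[
\lambda,\qquad\lambda^{\aleph_0},\qquad\ded\lambda,\qquad(\ded\lambda)^{\aleph_0},\qquad2^\lambda.
\]
Only one of the gaps survives under GCH, namely the one between $\lambda^{\aleph_0}$ and $\ded\lambda$. Concerning this gap, it is shown in \cite{CKS} that a spectrum exceeding $\lambda^{<\beth_{\omega_1}(\kappa)}$ is at least $\ded\lambda$. It is left open whether the gap contains any spectrum, and whether this bound is itself a spectrum. We know of no later progress on these questions. In this paper we answer both.

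\begin{theoremA}
For every $\alpha<\omega_1$ there is a complete countable theory $T$ such that $f_T(\kappa,\lambda)=\lambda^{\beth_\alpha(\kappa)}$ for all infinite $\kappa$ and all $\lambda\geq\beth_{\alpha+2}(\kappa)$.
\end{theoremA}

\begin{theoremB}
Let $T$ be a complete countable theory. Either $f_T(\kappa,\lambda)\geq\ded\lambda$ for all infinite $\kappa\leq\lambda$, or there is $\alpha<\omega_1$ such that $f_T(\kappa,\lambda)\leq\lambda^{\beth_\alpha(\kappa)}$ for all infinite $\kappa\leq\lambda$.
\end{theoremB}

So the gap contains a chain of $\aleph_1$ spectra, beginning with $\lambda^\kappa$. The bound from \cite{CKS} is the supremum of this chain, and is not a spectrum.

The idea behind Theorem A comes from Conant's analysis of the Henson graphs \cite{Co}. In the generic $K_n$-free graph, whether the formula $\bigwedge_{i<n-1}x\pR b_i$ divides over $C$ depends on whether $\bbar$ is \emph{bound} to $C$, that is, on the existence of a certain witness in $C$. Conant combines such formulas to obtain one which forks and does not divide. We make being bound a condition that can be prescribed in advance, and enforce it by formulas which fork and do not divide. Apart from an invariant part, the neighborhood of a non-forking vertex is then a set all of whose finite subsets are bound to the base. Its size is limited by a function $\mu$ of the size of the base, and there are $\lambda^\mu$ ways to choose it.

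To make formulas fork we use generic circular orders, which is the method of \emph{circularization} from \cite{CKS}. The main work is to remove all other sources of non-forking types while keeping the ones we want. Theorem B is a refinement of the bound in \cite{CKS}, and is obtained by Morley's method.

\section{Model Theoretic Preliminaries}

We work in a monster model $\M$ of a complete countable theory. Types are in finitely many variables. All of our results remain true, with the same proofs, if $f_T$ is defined using $1$-types only. We use the following standard facts, for which see \cite{TeZi}.

\begin{fact}\label{basic}
Let $M\prec\M$ be small.
\begin{enumerate}[$(a)$]
\item $\vphi(\xbar,\bbar)$ divides over $M$ if and only if there are $\bbar_i\equiv_M\bbar$, for $i<\omega$, such that $\{\vphi(\xbar,\bbar_i):i<\omega\}$ is $k$-inconsistent for some $k$. The sequence can be chosen $M$-indiscernible, with $\bbar_0=\bbar$.
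\item A partial type which does not fork over $M$ has a global extension which does not fork over $M$. A global type forks over $M$ if and only if it divides over $M$.
\item A global type which is finitely satisfiable in $M$ is $M$-invariant.
\end{enumerate}
\end{fact}

Recall that $\ded\lambda$ is the supremum of the number of cuts in a linear order of size $\lambda$. It is also the supremum of the number of branches in a tree with at most $\lambda$ nodes, and one may restrict to binary trees (see \cite{Ba,CKS}). We always have $\ded\lambda>\lambda$. We write $\lambda^{<\nu}$ for $\sup_{\mu<\nu}\lambda^\mu$.

Any circular order on a subset of a set extends to the whole set. Moreover, suppose that any two members of a family of circularly ordered sets meet in the same subset, on which the orders agree. Then there is a circular order on the union extending all of them. To see this, cut each circle at a common point if there is one, and anywhere otherwise, and amalgamate the resulting linear orders.

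\section{Bound sets and circles}\label{sec:theory}

We first describe the conditions that we will be able to prescribe.

\begin{definition}\label{def:system}$~$
\begin{enumerate}
\item A \textbf{binding system} $\Psi$ consists of a countable relational language $\cL_\Psi$ and a countable set of requirements. The language contains a symbol $\sim$, which is always interpreted as an equivalence relation. A \textbf{requirement} is a countable set $\Gamma$ of quantifier-free $\cL_\Psi$-formulas $\gamma(w,\ybar)$, where $w$ is a single variable which occurs in no equality, and $\ybar$ is a nonempty tuple depending only on $\Gamma$.
\item Let $E$ and $A$ be subsets of an $\cL_\Psi$-structure. Then $E$ is \textbf{bound to $A$} if, for every requirement $\Gamma$ and every tuple $\bbar$ from $E$ of the appropriate length, there are $\gamma\in\Gamma$ and $a\in A$ such that $\gamma(a,\bbar)$ holds.
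\item Let $h_\Psi(\kappa)$ be the least cardinal $\nu$, if there is one, such that in no $\cL_\Psi$-structure is a set of size $\nu$ bound to a set of size at most $\kappa$.
\end{enumerate}
\end{definition}

If $E$ is bound to $A$ then so is every subset of $E$. Fix a binding system $\Psi$ until the end of Section \ref{sec:nonforking}. The \textbf{base symbols} are those of $\cL_\Psi$, together with new binary symbols $<$ and $R$ and a new unary symbol $X$. The \textbf{base axioms} say that $<$ is a linear order, $\sim$ is an equivalence relation, and $z\pR y$ implies $X(z)$. The relation $R$ is not assumed to be symmetric.

\begin{construction}\label{con:labels}
We define a language $\cL$ and a set of \textbf{labels} by simultaneous recursion. Each label $\ell$ has a \textbf{kind} and a quantifier-free $\cL$-formula $\delta_\ell(\zbar;\bar{v})$. The tuple $\zbar$ is nonempty, and the parameter variables $\bar{v}$ depend only on the kind. In addition to what is displayed below, every $\delta_\ell$ asserts that no entry of $\zbar$ equals an entry of $\bar{v}$.
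\begin{enumerate}
\item Each requirement $\Gamma$, in variables $(w,y_1,\ldots,y_n)$, is a kind, with parameter variables $(y_1,\ldots,y_n,y')$. It has a label $*$ and a label for each $\gamma\in\Gamma$, with
\[
\delta_*:=\bigwedge_{i\leq n}z\pR y_i\wedge\neg z\pR y',\qquad\qquad
\delta_\gamma:=\gamma(z,y_1,\ldots,y_n)\wedge\neg X(z).
\]
\item Each integer $n\geq1$ is a kind, with parameter variables $(\ybar,\ybar')$, where $|\ybar|=|\ybar'|=n$. It has a label for each atomic $\cL$-formula $\theta(\zbar,\ybar)$, dummy variables allowed, with
\[
\delta_\theta:=\neg\big(\theta(\zbar,\ybar)\leftrightarrow\theta(\zbar,\ybar')\big)\wedge\bigwedge_{z\in\zbar,\ i\leq n}(z\pR y_i\leftrightarrow z\pR y'_i).
\]
\item $\cL$ consists of the base symbols and a symbol $C_{\ell\ell'\ell''}(\zbar,\zbar',\zbar'';\bar{v})$ for any three labels $\ell,\ell',\ell''$ of the same kind.
\end{enumerate}
Labels of different kinds are regarded as different.

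In an $\cL$-structure, a kind and a parameter tuple $\cbar$ determine a \textbf{circle}. Its \textbf{points} are the pairs $(\ell,\dbar)$ such that $\ell$ is a label of that kind and $\delta_\ell(\dbar;\cbar)$ holds. The \textbf{entries} of this point are the entries of $\dbar$. Let $T^\forall$ be the universal theory which consists of the base axioms and says, for each circle, that the symbols $C_{\ell\ell'\ell''}$ hold only of its points and together define a circular order on them.
\end{construction}

There are countably many labels, and each is built from finitely many earlier ones. So we may list them as $\ell_0,\ell_1,\ldots$ in such a way that $\delta_{\ell_k}$ involves only base symbols and symbols $C_{\ell\ell'\ell''}$ with $\ell,\ell',\ell''\in\{\ell_j:j<k\}$. Choose finite languages $\cL_0\seq\cL_1\seq\cdots$ with union $\cL$ as follows. The $C$-symbols of $\cL_k$ are those whose labels lie in $\{\ell_j:j<k\}$. Its base symbols include $<,\sim,R,X$ and those occurring in $\delta_{\ell_j}$ for $j<k$. Let $T^\forall_k$ be the $\cL_k$-theory defined like $T^\forall$, using only the labels $\ell_j$ for $j<k$.

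\begin{lemma}\label{amalg}$~$
\begin{enumerate}[$(a)$]
\item Let $(N_i)_{i\in I}$ be models of $T^\forall$, any two of which meet in the same substructure $N$. Then $\bigcup_iN_i$ carries a model of $T^\forall$ extending each $N_i$. Given one circle with parameters in $N$, we may prescribe any circular order on its points from the various $N_i$ which extends the given ones. The same holds for $T^\forall_k$.
\item If $N\models T^\forall$, and $N'\models T^\forall_k$ extends the $\cL_k$-reduct of $N$, then $N'$ expands to a model of $T^\forall$ extending $N$.
\item Every model of the base axioms expands to a model of $T^\forall$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we first interpret the base symbols and order some of the points of each circle.

For $(a)$, amalgamate the linear orders, let $\sim$ be generated by the given equivalence relations, and add no other base relations. For a circle with parameters in $N$, amalgamate the circular orders coming from the $N_i$. The parameters of any other circle lie in at most one $N_i$, and we keep the order given there, if any. For $(b)$, add no new instances of base symbols outside $\cL_k$. Each circle receives points from $N$ and from $N'$. The two orders agree on the common points, and we amalgamate them. For $(c)$, we start with no points.

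Now go through the labels in order. When we reach $\ell_j$, all symbols in $\delta_{\ell_j}$ have been interpreted, and so the points with label $\ell_j$ are determined. Insert those which are missing into their circles in any way. This interprets the $C$-symbols with labels among $\ell_0,\ldots,\ell_j$. By induction on $j$, the formula $\delta_{\ell_j}$ and these symbols keep their meaning on each of the given structures in which they already had one. In particular the pairs ordered at the start are indeed points, and the result is as required.
\end{proof}

\begin{proposition}\label{QE}
There is a complete $\cL$-theory $T_\Psi\supseteq T^\forall$, with quantifier elimination, such that every model of $T^\forall$ extends to a model of $T_\Psi$.
\end{proposition}
\begin{proof}
By Lemma \ref{amalg}$(a)$, the finite models of $T^\forall_k$ form a Fra\"{i}ss\'{e} class. The theory $T_k$ of its limit has quantifier elimination, and is axiomatized by $T^\forall_k$ and the one-point extension axioms. By parts $(a)$ and $(b)$, any instance of such an axiom over a model of $T^\forall$ can be satisfied in a larger model of $T^\forall$. Taking unions of chains, every model of $T^\forall$ extends to a model of $T_\Psi:=\bigcup_kT_k$.
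\end{proof}

Let $\M$ be a monster model of $T_\Psi$. By Proposition \ref{QE}, a small model of $T^\forall$ embeds in $\M$ over any common substructure.

\section{Forking in $T_\Psi$}\label{sec:forking}

In this section we bound the number of non-forking types from above. Fix a small model $M\prec\M$. The first lemma adapts the usual example of forking in a circular order.

\begin{lemma}\label{forks}
Suppose a circle with parameters $\cbar$ has no point with all entries in $M$. Then $\delta_\ell(\zbar;\cbar)$ forks over $M$ for every label $\ell$ of its kind.
\end{lemma}
\begin{proof}
We may assume that $\delta_\ell(\zbar;\cbar)$ is consistent. The entries of a point avoid $\cbar$, so every point has an entry outside $M\cbar$. By Lemma \ref{amalg}$(a)$, there are two distinct points $u,v$ with label $\ell$. The closed arcs $[u,v]$ and $[v,u]$ cover the circle. By symmetry, it suffices to show that the formula $(\ell,\zbar)\in[u,v]$ divides over $M$.

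Let $N$ consist of $M\cbar$ and the entries of $u$ and $v$. Let $(N_i)_{i<\omega}$ be copies of $N$ which are disjoint over $M\cbar$, and let $u_i,v_i$ be the copies of $u,v$. No point of our circle lies in two of the $N_i$. Cut the circle of $N_i$ just before $u_i$, and concatenate the resulting linear orders. By Lemma \ref{amalg}$(a)$, we may embed the $N_i$ in $\M$ over $M\cbar$ so that these points are ordered in this way. Then $u_iv_i\equiv_{M\cbar}uv$ for all $i$, and the arcs $[u_i,v_i]$ are pairwise disjoint.
\end{proof}

\begin{lemma}\label{structure}
Let $p(x_1,\ldots,x_m)$ be a global type which does not fork over $M$.
\begin{enumerate}[$(a)$]
\item For each $j\leq m$, the following set is bound to $M$:
\[
E_j(p)=\{b\in\M:x_j\pR b\in p,\text{ and }\neg x_j\pR b'\in p\text{ for some }b'\equiv_Mb\}.
\]
\item Suppose $\cbar\equiv_M\cbar'$, and $p$ contains $x_j\pR c_i\leftrightarrow x_j\pR c'_i$ for all $i,j$. Then $p$ contains $\vphi(\xbar,\cbar)\leftrightarrow\vphi(\xbar,\cbar')$ for every $\cL$-formula $\vphi$.
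\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ contains $x_j=a$, then $a\in M$ since $p$ does not fork over $M$. In this case $E_j(p)=\emptyset$, and in part $(b)$ we can drop $x_j$ and append $a$ to both $\cbar$ and $\cbar'$. So assume that no coordinate of $p$ is realized.

Part $(a)$. Fix a requirement $\Gamma$ and a tuple $\bbar=(b_1,\ldots,b_n)$ from $E_j(p)$ of the appropriate length. Choose $b'\equiv_Mb_1$ with $\neg x_j\pR b'\in p$. Then $\delta_*(x_j;\bbar,b')\in p$. By Lemma \ref{forks}, the circle of kind $\Gamma$ with parameters $(\bbar,b')$ has a point $(\ell,a)$ with $a\in M$. Since $b_1\equiv_Mb'$, we cannot have $a\pR b_1\wedge\neg a\pR b'$. So $\ell$ is some $\gamma\in\Gamma$, and $\gamma(a,\bbar)$ holds.

Part $(b)$. If this fails then, by quantifier elimination, it fails for an atomic formula $\theta(\xbar,\ybar)$. Then $\delta_\theta(\xbar;\cbar,\cbar')\in p$. Since $\cbar\equiv_M\cbar'$, the circle of kind $|\cbar|$ with parameters $(\cbar,\cbar')$ has no point with all entries in $M$. This contradicts Lemma \ref{forks}.
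\end{proof}

Note that the formula $\delta_*(x;\bbar,b')$ from part $(a)$ does not divide when $b'\notin\bbar$, since the axioms allow a new element of $X$ to have any neighborhood. So, as in Conant's example, we are relying on formulas which fork and do not divide.

\begin{proposition}\label{upper}
Suppose $\kappa$ is infinite, $h=h_\Psi(\kappa)\geq2$, and $\lambda\geq h+2^{2^\kappa}$. Then $f_{T_\Psi}(\kappa,\lambda)\leq\lambda^{<h}$.
\end{proposition}
\begin{proof}
Let $M\preceq N$, with $|M|\leq\kappa$ and $|N|\leq\lambda$. Each type in $S^{\mathrm{nf}}(N,M)$ is the restriction of a global type $p$ which does not fork over $M$. We attach the following data to $p$.
\begin{enumerate}[$(i)$]
\item The sets $E_j(p)\cap N$.
\item For each $j$, the set of $q\in S_1(M)$ such that $x_j\pR b\in p$ for all $b\models q$.
\item The partial function giving the truth value of $\vphi(\xbar,\cbar)$ in $p$ in terms of $\vphi$, $\tp(\cbar/M)$, and the truth values of the formulas $x_j\pR c_i$ in $p$.
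\end{enumerate}
The function in $(iii)$ is well defined by Lemma \ref{structure}$(b)$. The data $(i)$ and $(ii)$ determine which formulas $x_j\pR b$, with $b\in N$, belong to $p$. Together with $(iii)$, they determine $p|N$. By Lemma \ref{structure}$(a)$, the sets in $(i)$ have size less than $h$, so there are at most $\lambda^{<h}$ possibilities for them. There are at most $2^{2^\kappa}\leq\lambda$ possibilities for $(ii)$ and $(iii)$.
\end{proof}

\section{Non-forking types in $T_\Psi$}\label{sec:nonforking}

We now prove a converse to Lemma \ref{structure}$(a)$, by constructing non-forking types with prescribed neighborhoods. Fix a small model $M\prec\M$, and a nonempty set $A$ in an elementary extension of $\M$, such that
\begin{equation}\tag{$\dagger$}
A\cap\M=\emptyset,\qquad A\cap X=\emptyset,\qquad\tp(A/\M)\text{ is $M$-invariant.}
\end{equation}
The set $A$ will be used to position a new element on the circles.

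\begin{construction}\label{con:type}
Given any $E\seq\M$, we extend $\M$ to a model $\M_E$ of $T^\forall$ with universe $\M\cup\{x\}$. We declare that $X(x)$ and $x\sim x$ hold, that $x>\M$, and that $x\pR b$ holds exactly when $b\in E$. No other base relations involve $x$.

Next go through the labels in order, as in the proof of Lemma \ref{amalg}, placing the points of each label by the rules below. The \textbf{standard order} on points compares them first by the position of their labels in our list, and then lexicographically using $<$.
\begin{enumerate}
\item A circle with $x$ among its parameters is given the circular order induced by the standard order.
\item Consider a circle with parameters from $\M$. Its \textbf{old points} are its points in the structure $\M\cup A$, which are already circularly ordered. Its \textbf{new points} are its points in $\M_E$ having $x$ as an entry.

Let $(\ell,\dbar)$ be a new point. Suppose there is an old point with all entries in $A\cup(\dbar\setminus\{x\})$. Such a point is described by a label and a finite word whose letters are elements of $A$ or positions in $\dbar$. Fix, once and for all, a well-order of all descriptions. The \textbf{anchor} of $(\ell,\dbar)$ is the old point with the least such description.

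Immediately after each old point, insert the new points anchored at it, in the standard order. Insert the new points with no anchor, in the standard order, at one arbitrarily chosen place outside these blocks. Finally, discard the old points having an entry in $A$.
\end{enumerate}
By Proposition \ref{QE}, the quantifier-free type of $x$ over $\M$ in $\M_E$ determines a global type, which we call $p_E$.
\end{construction}

The next lemma says that the arbitrary choices are irrelevant on finite sets where $E$ is bound to $A$.

\begin{lemma}\label{local}
Let $E,E'\seq\M$, and let $f:D\to D'$ be a bijection between finite subsets of $\M$. Suppose that
\begin{enumerate}[$(i)$]
\item $f\cup\id_A$ is an isomorphism from $D\cup A$ to $D'\cup A$,
\item $f(E\cap D)=E'\cap D'$, and
\item $E\cap D$ is bound to $A$.
\end{enumerate}
Then $f\cup\{(x,x)\}$ is an isomorphism from $D\cup\{x\}\seq\M_E$ to $D'\cup\{x\}\seq\M_{E'}$.
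\end{lemma}
\begin{proof}
We show by induction on $k$, for all $E,E',f$ at once, that $f\cup\{(x,x)\}$ preserves the base symbols and the $C$-symbols with labels in $\{\ell_j:j<k\}$. For $k=0$ this follows from $(i)$ and $(ii)$. Assume it for $k$.

\medskip
\noindent\textit{Claim}: Suppose $E\cap D$ is bound to $A$, and consider a circle of $\M_E$ with parameters in $D$. Then each of its new points with entries in $D\cup\{x\}$ and label in $\{\ell_j:j\leq k\}$ has an anchor.

\noindent\textit{Proof}: First suppose that the kind is a requirement $\Gamma$, and the parameters are $(\bbar,b')$. Since $X(x)$ holds, the new point is $(*,x)$, and so $\bbar$ is a tuple from $E\cap D$. Hence $\gamma(a,\bbar)$ holds for some $\gamma\in\Gamma$ and $a\in A$. By $(\dagger)$, the pair $(\gamma,a)$ is an old point.

Now suppose that the kind is an integer, the parameters are $(\cbar,\cbar')$, and the new point is $(\theta,\dbar)$. Let $D_0$ be the set of entries of $\dbar$ other than $x$. Every $e\in A\cup D_0$ lies outside $\cbar\cbar'$ and satisfies $e\pR c_i\leftrightarrow e\pR c'_i$ for all $i$. For $e\in A$ this follows from $(\dagger)$, and for $e\in D_0$ it is part of $\delta_\theta$.

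Suppose there is no anchor. Then $\theta'(\ebar,\cbar)\leftrightarrow\theta'(\ebar,\cbar')$ holds for every atomic formula $\theta'$ and every nonempty tuple $\ebar$ from $A\cup D_0$. So the map $g$ which fixes $D_0$ and sends $\cbar$ to $\cbar'$ is well defined, and $g\cup\id_A$ is an isomorphism. Moreover $c_i\in E$ if and only if $c'_i\in E$, since $\delta_\theta$ gives $x\pR c_i\leftrightarrow x\pR c'_i$. Thus $g$ satisfies $(i)$--$(iii)$, with $E'=E$. By our listing of the labels, the induction hypothesis covers the symbol in $\theta$. It yields $\theta(\dbar,\cbar)\leftrightarrow\theta(\dbar,\cbar')$, which contradicts $\delta_\theta(\dbar;\cbar,\cbar')$. This proves the claim.

\medskip
Return to $f$. By the induction hypothesis, $f\cup\{(x,x)\}$ preserves $\delta_{\ell_j}$ for $j\leq k$. So it matches the points with these labels in corresponding circles, and it preserves the standard order. This deals with the circles having $x$ as a parameter.

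For the other circles, each new point under consideration has an anchor, by the claim. By $(i)$, its image has an anchor with the same description, and $f\cup\id_A$ preserves equality and circular order among the anchors and the old points with entries in $D$. Together with the standard order, this determines the circular order of any three of our points. So the statement holds for $k+1$.
\end{proof}

\begin{theorem}\label{nonforking}
If $E\seq\M$ is bound to $A$, then $p_E$ does not fork over $M$.
\end{theorem}
\begin{proof}
By Fact \ref{basic}$(b)$, it suffices to show that $p_E$ does not divide over $M$. Let $\vphi(x,\cbar)\in p_E$, where $\vphi$ is an $\cL$-formula and $\cbar$ has distinct entries. Let $(\cbar^l)_{l<\omega}$ be an $M$-indiscernible sequence in $\M$ with $\cbar^0=\cbar$. Define
\[
E'=\{c^l_i:l<\omega,\ c_i\in E\}.
\]
By indiscernibility, $c^l_i=c^m_j$ is only possible if $i=j$. So $c^l_i\in E'$ if and only if $c_i\in E$. By $(\dagger)$, we have $\cbar^l\equiv_A\cbar$. Hence Lemma \ref{local} applies to the map $\cbar\mapsto\cbar^l$, for every $l$. By quantifier elimination, $\vphi(x,\cbar^l)\in p_{E'}$ for every $l$. So $\{\vphi(x,\cbar^l):l<\omega\}$ is consistent.
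\end{proof}

The set $E'$ in this proof is usually not bound to $A$. This is why Construction \ref{con:type} has to allow points with no anchor. We can now compute the spectrum.

\begin{theorem}\label{spectrum}
Suppose $\kappa$ is infinite, $h=h_\Psi(\kappa)\geq2$, and $\lambda\geq h+2^{2^\kappa}$. Then $f_{T_\Psi}(\kappa,\lambda)=\lambda^{<h}$.
\end{theorem}
\begin{proof}
By Proposition \ref{upper}, it suffices to find $\lambda^\nu$ non-forking types whenever $0<\nu<h$. Choose an $\cL_\Psi$-structure in which a set $E_0$ of size $\nu$ is bound to a nonempty set $A_0$ of size at most $\kappa$. Let $B$ be the disjoint union of $E_0\times\lambda$ and $A_0\times\omega$. Interpret $\cL_\Psi$ on $B$ by pulling back along the first projection. Let $X$ and $R$ be empty, and let $<$ be any linear order. By Lemma \ref{amalg}$(c)$ and Proposition \ref{QE}, we may assume $B\seq\M$. Choose $M\preceq N\prec\M$ with $A_0\times\omega\seq M$, $B\seq N$, $|M|=\kappa$ and $|N|=\lambda$.

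Let $A=(a^\infty)_{a\in A_0}$ realize the limit over $\M$ of the types of the tuples $((a,k))_{a\in A_0}$, along a nonprincipal ultrafilter on $k<\omega$. This limit is finitely satisfiable in $M$, and so $A$ satisfies $(\dagger)$.

Given $s:E_0\to\lambda$, let $E_s=\{(b,s(b)):b\in E_0\}$. Suppose $\gamma$ belongs to a requirement and $\gamma(a,\bbar)$ holds in the original structure, with $a\in A_0$ and $\bbar$ from $E_0$. Let $\bbar_s$ be the corresponding tuple from $E_s$. The projection is injective on $E_s$, and the first variable of $\gamma$ occurs in no equality. So $\gamma((a,k),\bbar_s)$ holds for all $k$, and thus $\gamma(a^\infty,\bbar_s)$ holds. Therefore $E_s$ is bound to $A$.

By Theorem \ref{nonforking}, the types $p_{E_s}$ do not fork over $M$. Their restrictions to $N$ are distinct, since $x\pR b\in p_{E_s}$ if and only if $b\in E_s$.
\end{proof}

\section{New non-forking spectra}\label{sec:examples}

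It remains to find suitable binding systems. We use the iterated power set structures familiar from Morley's work on omitting types \cite{Mo}.

\begin{lemma}\label{systems}
For every $\alpha<\omega_1$ there is a binding system $\Psi$ such that $h_\Psi(\kappa)=\beth_\alpha(\kappa)^+$ for all infinite $\kappa$.
\end{lemma}
\begin{proof}
For $\alpha=0$, take the requirements $\{w\sim y\}$ and $\{y_1\sim y_2\to y_1=y_2\}$. Then $E$ is bound to $A$ if and only if its elements lie in distinct $\sim$-classes, each of which meets $A$. So $h_\Psi(\kappa)=\kappa^+$.

Now let $\alpha\geq1$. Let $\cL^*$ consist of unary predicates $V_\beta$ for $\beta<\alpha$, a binary relation $\varepsilon$, and a binary function $g$. Call an $\cL^*$-structure a \emph{hierarchy} if
\begin{enumerate}[$(a)$]
\item every element lies in some $V_\beta$, and
\item if $0<\beta<\alpha$ and $y,y'\in V_\beta$ are distinct, then $g(y,y')\in V_{\beta'}$ for some $\beta'<\beta$, and exactly one of $g(y,y')\mathrel{\varepsilon}y$ and $g(y,y')\mathrel{\varepsilon}y'$ holds.
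\end{enumerate}
In a hierarchy, $V_\beta$ injects into the power set of $\bigcup_{\beta'<\beta}V_{\beta'}$ for $\beta>0$. By induction, a hierarchy with $|V_0|\leq2^\kappa$ has size at most $\beth_\alpha(\kappa)$. This size is attained by letting $V_0=\mathcal{P}(\kappa)$ and taking a copy of the full power set at each later level.

Besides $\sim$, let $\cL_\Psi$ have a symbol $P_\chi(\ybar)$ for each quantifier-free $\cL^*$-formula $\chi(\ybar)$, and a symbol $S_t(w,\ybar)$ for each $\cL^*$-term $t(\ybar)$. The requirements are as follows. In $(i)$ and $(iii)$, each formula is a requirement on its own.
\begin{enumerate}[$(i)$]
\item The formula $P_{y_1=y_2}(y_1,y_2)\leftrightarrow y_1=y_2$, all formulas $P_\chi(\ybar)\vee P_{\neg\chi}(\ybar)$, and all formulas $\neg\bigwedge_{i<r}P_{\chi_i}(\ybar_i)$ such that $\bigwedge_{i<r}\chi_i(\ybar_i)$ is unsatisfiable. Here the tuples $\ybar_i$ may overlap and have repetitions.
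\item Substituting terms in $\ybar$ into $(a)$, or into $(b)$ for a fixed $\beta$, gives a countable disjunction $\bigvee_j\chi_j(\ybar)$ of quantifier-free formulas. For each of these, we take the requirement $\{P_{\chi_j}(\ybar)\}_j$.
\item For terms $t(\ybar)$ and $t'(\ybar')$, the formula
\[
P_{V_0(t)\wedge V_0(t')\wedge t\neq t'}(\ybar,\ybar')\to\neg\big(S_t(w,\ybar)\leftrightarrow S_{t'}(w,\ybar')\big).
\]
\end{enumerate}

Suppose a nonempty set $E$ is bound to $A$, with $|A|\leq\kappa$. By $(i)$ and compactness, there is an $\cL^*$-structure $H$, containing and generated by $E$, in which $\chi(\bbar)$ holds exactly when $P_\chi(\bbar)$ does, for $\bbar$ from $E$. By $(ii)$, $H$ is a hierarchy. For each element of $V_0$ choose a representation $t(\bbar)$, and send the element to $\{a\in A:S_t(a,\bbar)\}$. This map is injective by $(iii)$. So $|V_0|\leq2^\kappa$, and $|E|\leq\beth_\alpha(\kappa)$.

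Conversely, let $E$ be a hierarchy of size $\beth_\alpha(\kappa)$ with $V_0=\mathcal{P}(\kappa)$, and let $A$ be a disjoint copy of $\kappa$. Interpret $\sim$ as equality and $P_\chi$ as $\chi$ on $E$. Let $S_t(a,\bbar)$ hold when $t(\bbar)\in V_0$ and $a\in t(\bbar)$. Then $E$ is bound to $A$.
\end{proof}

Theorem A is immediate from Theorem \ref{spectrum} and Lemma \ref{systems}. We check that the resulting spectra are new.

\begin{corollary}\label{distinct}
Fix an infinite cardinal $\kappa$. The functions $\lambda^{\beth_\alpha(\kappa)}$, for $\alpha<\omega_1$, lie between $\lambda^{\aleph_0}$ and $\ded\lambda$ for large $\lambda$. Each differs from the others, from $\ded\lambda$, and (if $\kappa$ is uncountable) from $\lambda^{\aleph_0}$, at arbitrarily large $\lambda$. In particular, countable theories have uncountably many non-forking spectra.
\end{corollary}
\begin{proof}
Let $\mu$ be infinite and $\lambda\geq2^\mu$. If $\lambda^\mu>\lambda$, then $\lambda^\mu=\nu^{\cf\nu}$ for some $\nu\leq\lambda$ with $\nu^{<\cf\nu}=\nu$ (see \cite[Theorem 5.20]{Je}). The tree $\nu^{<\cf\nu}$ then shows that $\lambda^\mu\leq\ded\lambda$. On the other hand, if $\lambda$ is a strong limit cardinal of cofinality $\mu^+$, then $\lambda^\mu=\lambda$, while $\lambda^{\mu^+}>\lambda$ and $\ded\lambda>\lambda$. Apply this with $\mu=\aleph_0$ and $\mu=\beth_\alpha(\kappa)$.
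\end{proof}

\section{Spectra below $\ded\lambda$}\label{sec:bound}

In this section $T$ is an arbitrary complete countable theory, and $x,y,b,c$ denote finite tuples. We use Morley's two-cardinal theorem (see \cite{Mo,KeInf}).

\begin{fact}\label{morley}
Let $\psi$ be a sentence of $L_{\omega_1,\omega}$ in a countable language with a unary predicate $U$. Suppose that for every $\alpha<\omega_1$ there is $B\models\psi$ such that $U^B$ is infinite and $|B|\geq\beth_\alpha(|U^B|)$. Then $\psi$ has arbitrarily large models in which $U$ is countable.
\end{fact}

\begin{definition}
Let $M\models T$ and let $I$ be a linear order. A sequence $(b_i,b'_i)_{i\in I}$ is a \textbf{$\vphi$-chain over $M$} if
\begin{enumerate}[$(i)$]
\item $b_i$ and $b'_i$ have the same type over $M\cup\{b_j,b'_j:j<i\}$, for all $i\in I$, and
\item $\{\vphi(x,b_i)\wedge\neg\vphi(x,b'_i):i\in I\}$ does not fork over $M$.
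\end{enumerate}
\end{definition}

\begin{lemma}\label{chains}
Suppose that for every $\alpha<\omega_1$ there are infinite $\kappa\leq\lambda$ with $f_T(\kappa,\lambda)>\lambda^{\beth_\alpha(\kappa)}$. Then there are a formula $\vphi$ and a countable model $M$ such that there is a $\vphi$-chain over $M$ indexed by any given ordinal.
\end{lemma}
\begin{proof}
Fix $\alpha$ and apply the hypothesis to $\alpha+1$. Setting $\mu=\beth_\alpha(\kappa)$, we get $M\preceq N$, with $|M|\leq\kappa$ and $|N|\leq\lambda$, such that $|S^{\mathrm{nf}}(N,M)|>\lambda^{2^\mu}$. At most $\lambda^\mu\cdot2^{2^\mu}\leq\lambda^{2^\mu}$ types over $N$ are non-splitting over some subset of $N$ of size at most $\mu$. So some $p\in S^{\mathrm{nf}}(N,M)$ splits over every such subset. Choosing witnesses to splitting by recursion, and then thinning out, we obtain a $\vphi$-chain over $M$ of length $\mu^+$ for some $\vphi$. A single $\vphi$ works for uncountably many $\alpha$, and hence for all $\alpha$.

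We next observe that non-forking can be expressed in $L_{\omega_1,\omega}$, using a predicate $U$ for $M$. A formula $\rho(x,c)$ forks over $M$ if and only if, for some formulas $\theta_1,\ldots,\theta_r$ and some $k$, there are parameters $d_t$ such that $\rho(x,c)$ implies $\bigvee_t\theta_t(x,d_t)$, and each $\theta_t$ is $k$-inconsistent along an infinite sequence of $M$-conjugates of $d_t$. For fixed $\theta_1,\ldots,\theta_r$ and $k$, this asserts the consistency of a partial type over $Mc$. By compactness, it fails if and only if one of countably many first order formulas $\sigma(c,m)$ holds for some tuple $m$ from $M$.

So there is a sentence $\psi$ describing a model of $T$, an elementary submodel $U$, and a $\vphi$-chain over $U$ indexed by a linear ordering of the whole universe. By the first paragraph and L\"owenheim--Skolem, $\psi$ satisfies the hypothesis of Fact \ref{morley}. Hence there are $\vphi$-chains over countable models indexed by arbitrarily large linear orders.

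Given a large enough chain over a countable model $M$, the Erd\H{o}s--Rado theorem yields an $M$-indiscernible sequence whose finite subsequences are $M$-conjugate to subsequences of the chain (see \cite[Lemma 7.2.12]{TeZi}). Stretch this sequence to the given ordinal. The result is a $\vphi$-chain, since this property depends only on the types over $M$ of finite subsequences.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose the second alternative fails, and let $\vphi$ and $M$ be as in Lemma \ref{chains}. Let $\mathcal{T}\seq2^{<\nu}$ be a tree with at most $\lambda$ nodes, and let $(b_i,b'_i)_{i<\nu}$ be a $\vphi$-chain over $M$.

For $i\leq\nu$ and $\eta\in2^i$, we define an elementary map $\sigma_\eta$ with domain $M\cup\{b_j,b'_j:j<i\}$. Start with $\id_M$, and take unions at limits. Given $\sigma_\eta$ with $i<\nu$, let $\sigma_{\eta0}$ be any extension, and set $c_\eta=\sigma_{\eta0}(b'_i)$. By condition $(i)$, there is an extension $\sigma_{\eta1}$ of $\sigma_\eta$ with $\sigma_{\eta1}(b_i)=c_\eta$.

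Let $\pi_\eta$ be the image of $\{\vphi(x,b_j)\wedge\neg\vphi(x,b'_j):j<i\}$ under $\sigma_\eta$. It does not fork over $M$. Moreover $\pi_{\eta0}$ implies $\neg\vphi(x,c_\eta)$ and $\pi_{\eta1}$ implies $\vphi(x,c_\eta)$. Choose a model $N$ of size $\lambda$ containing $M$ and $\{c_\eta:\eta\in\mathcal{T}\}$. For each branch of $\mathcal{T}$, with union $\eta$, extend $\pi_\eta$ to a global type which does not fork over $M$. Distinct branches give types with distinct restrictions to $N$. Taking the supremum over $\mathcal{T}$, we get $f_T(\kappa,\lambda)\geq f_T(\aleph_0,\lambda)\geq\ded\lambda$.
\end{proof}

\begin{corollary}
Fix an infinite $\kappa$. No countable theory satisfies $f_T(\kappa,\lambda)=\lambda^{<\beth_{\omega_1}(\kappa)}$ for all sufficiently large $\lambda$.
\end{corollary}
\begin{proof}
As in the proof of Corollary \ref{distinct}, this function is smaller than $\ded\lambda$ at arbitrarily large $\lambda$. For each $\alpha<\omega_1$, it is also larger than $\lambda^{\beth_\alpha(\kappa)}$ at arbitrarily large $\lambda$. Now apply Theorem B.
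\end{proof}

\section{Final remarks}

Theorem A rules out a finite, or even countable, list of non-forking spectra, and Theorem B shows that our examples are cofinal in the gap below $\ded\lambda$. We have not determined every spectrum in this gap. Nor have we addressed the other gaps in \cite{CKS}, which can be nonempty only if GCH fails. We also note that $T_\Psi$ has the strict order property, whereas the Henson graphs do not. This suggests the following questions.

\begin{question}$~$
\begin{enumerate}
\item Is every spectrum of a countable theory which lies strictly between $\lambda^{\aleph_0}$ and $\ded\lambda$ of the form $\lambda^{<h_\Psi(\kappa)}$, for some binding system $\Psi$?
\item Is there a countable theory without the strict order property whose non-forking spectrum is $\lambda^\kappa$?
\end{enumerate}
\end{question}

\end{document}
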